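\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[a4paper,left=32mm,right=32mm,top=32mm,bottom=36mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
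\newcommand{\ee}{\mathrm{e}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\title[Sharp uniqueness for the Sobolev transport of currents]{The sharp range of uniqueness for the transport of currents by Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of the DiPerna--Lions uniqueness theory for the geometric transport equation
\[
\frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0 .
\]
For boundaryless currents of codimension $m\ge2$ with density in $\Lrm^\infty_t\Lrm^q_x$, uniqueness holds for all $b\in\Lrm^1_t\Wrm^{1,p}_x$ with bounded divergence if and only if
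\[
\frac1p+\frac{m-1}{mq}\le1\qquad\text{and}\qquad(p,q)\ne(m,1).
\]
The threshold depends only on the codimension, so currents of positive dimension are unique in a strictly larger range than passive scalars. For instance, magnetic fields of finite energy in three dimensions are determined by the ideal induction equation exactly when $p\ge4/3$. Uniqueness follows from a Cauchy formula along almost every trajectory, which we prove for normal currents that may be singular and may have a boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which Sobolev vector fields $b$ guarantee uniqueness for the geometric transport equation
\begin{equation}\label{eq:GTE}\tag{GTE}
\frac{\dd}{\dd t}T_t+\Lcal_{b_t}T_t=0,\qquad \Lcal_bT:=-b\wedge\partial T-\partial(b\wedge T).
\end{equation}
The unknown is a family of $k$-currents in a domain $\Omega$, which is an open subset of $\R^d$ or the torus $\T^d$. Throughout,
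\[
m:=d-k
\]
denotes the codimension. For $k=0$ the equation is the continuity equation. For boundaryless currents $T_t=H_t\Leb^3$ with $k=1$ and $d=3$ it is the ideal induction equation
\begin{equation}\label{eq:induction}
\partial_tH=\curl(b\times H),\qquad\dive H=0,
\end{equation}
which governs magnetic fields in perfect conductors and also densities of dislocation lines. We refer to~\cite{BDR1} for the general theory.

We use the following notion of solution. Set $\mu_t:=\|T_t\|+\|\partial T_t\|$. Given a Borel vector field $b$, a weakly$^*$-continuous family $(T_t)_{t\in[0,1]}$ is a \emph{weak solution} of~\eqref{eq:GTE} if $T_0$ is normal,
\begin{equation}\label{eq:integrability}
\int_0^1\int_\Omega(1+|b_t|)\;\dd\mu_t\;\dd t<\infty,
\end{equation}
and
\begin{equation}\label{eq:weak}
\dpr{T_t-T_0,\omega}=\int_0^t\dpr{b_s\wedge T_s,d\omega}+\dpr{b_s\wedge\partial T_s,\omega}\;\dd s
\end{equation}
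for all $t\in[0,1]$ and $\omega\in\Dscr^k(\Omega)$. Whenever $T_t$ has finite mass, $\tau_t$ denotes the density of its absolutely continuous part. We write $T\in\Lrm^\infty_t\Lrm^q_x$ if $T_t=\tau_t\Leb^d$ for a.e.\ $t$ and $\tau\in\Lrm^\infty_t\Lrm^q_x$, and similarly for other spaces.

Bonicatto, Del Nin and Rindler~\cite{BDR2} proved that~\eqref{eq:GTE} is well posed among normal currents if $b$ is autonomous and Lipschitz. Bonicatto and Del Nin~\cite{BD} extended this to $b\in\Lrm^1_t\Wrm^{1,\infty}_x$. For $b\in\Lrm^1_t\Wrm^{1,p}_x$ with bounded divergence and solutions in $\Lrm^\infty_t\Lrm^q_x$, the case $k=0$ has just been completed. DiPerna and Lions~\cite{DL} proved uniqueness for $1/p+1/q\le1$. After work of Caravenna and Crippa~\cite{CC} and of Bru\`e, Colombo and De Lellis~\cite{BCD} on non-negative solutions, R.~Colombo and Sorella~\cite{CS} and Huysmans~\cite{Hu} proved uniqueness for
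\begin{equation}\label{eq:scalar_range}
\frac1p+\frac{d-1}{dq}\le1,\qquad(p,q)\ne(d,1).
\end{equation}
This matches the counterexamples of Bru\`e, Colombo and Kumar~\cite{BCK}, which improved on those of~\cite{MSz,MSa}. For $0\le k\le d-2$, Del Nin, Faraco, Lindberg and Mengual~\cite{DFLM} constructed non-unique boundaryless solutions when $1/p+1/q>1+1/(m-1)$. They ask whether this range can be improved, and they anticipate a uniqueness theory of DiPerna--Lions type for absolutely continuous currents.

There are two obstacles when $k\ge1$. First, in coordinates~\eqref{eq:GTE} is a system of continuity equations coupled by a stretching term of size $|Db|\,|\tau|$, and this need not be integrable once $1/p+1/q>1$. Second, the proofs in~\cite{BCD,CS} decompose a solution into curves in space-time. The corresponding object is now a normal current of dimension $k+1\ge2$, and such currents cannot in general be decomposed into surfaces~\cite{Sch}. Moreover,~\eqref{eq:scalar_range} turns out not to be the right answer.

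\begin{theorem}\label{thm:main}
Let $0\le k\le d-2$ and $p,q\in[1,\infty]$, and consider the condition
\begin{equation}\label{eq:range}
\frac1p+\frac{m-1}{mq}\le1,\qquad(p,q)\ne(m,1).
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that~\eqref{eq:range} holds, and let $b\in\Lrm^1((0,1);\Wrm^{1,p}(\T^d;\R^d))$ with $\dive b\in\Lrm^1_t\Lrm^\infty_x$. Then, for every initial datum,~\eqref{eq:GTE} has at most one boundaryless weak solution $T\in\Lrm^\infty_t\Lrm^q_x$. If moreover $b\in\Lrm^1_t\Lrm^{q'}_x$, where $1/q+1/q'=1$, then uniqueness holds among all weak solutions with $T,\partial T\in\Lrm^\infty_t\Lrm^q_x$.
\item[(ii)] Suppose that~\eqref{eq:range} fails. Then there are a divergence-free $b\in\Crm([0,1];\Wrm^{1,p}(\T^d;\R^d))$ and a non-zero boundaryless weak solution $T\in\Crm_t\Lrm^q_x$ with $T_0=0$.
\end{enumerate}
\end{theorem}

For $k\ge1$ the range~\eqref{eq:range} is strictly larger than~\eqref{eq:scalar_range}. For the induction equation~\eqref{eq:induction} it reads
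\[
\frac1p+\frac1{2q}\le1,\qquad(p,q)\ne(2,1).
\]
Thus in $\T^3$ a magnetic field with bounded energy is determined by its initial value as soon as $p\ge4/3$. A passive scalar in $\Lrm^2$ needs $p\ge3/2$, and integrability of the stretching term needs $p\ge2$. The new part of Theorem~\ref{thm:main} is~(i) for $k\ge1$. Part~(ii) is obtained by lifting scalar examples from dimension $m$.

We deduce~(i) from a local representation formula that requires no bound on the divergence. Let $X$ be a regular Lagrangian flow of $b$ (see Section~\ref{ss:flows}), and let $A_t(x)$ be the linearised flow, defined for a.e.\ $x$ by
\begin{equation}\label{eq:A}
\partial_tA_t(x)=Db_t(X_t(x))\,A_t(x),\qquad A_0(x)=\Id.
\end{equation}
This matrix is the differential of $X_t$ in a measure-theoretic sense~\cite{LL,ALM}, but we only use~\eqref{eq:A}. We denote by $\Mcal$ the Hardy--Littlewood maximal operator, applied after extension by zero outside $\Omega$.

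\begin{theorem}[Cauchy formula]\label{thm:cauchy}
Let $0\le k\le d-2$, let $\Omega\subset\R^d$ be open and bounded, and let $b\in\Lrm^1((0,1);\Wrm^{1,1}(\Omega;\R^d))$ be Borel. Let $(T_t)$ be a weak solution of~\eqref{eq:GTE} in $\Omega$ such that, for a.e.\ $t$, $\mu_t$-almost every point is a Lebesgue point of $b_t$. Assume that
\begin{equation}\label{eq:H}
\int_0^1\int_\Omega|Db_t|\,(\Mcal\mu_t)^{1-\frac1m}\;\dd x\;\dd t<\infty
\qquad\text{and}\qquad
\int_0^1\int_\Omega\Mcal|b_t|\;\dd\|\partial T_t\|\;\dd t<\infty.
\end{equation}
Let $X\colon[0,1]\times\Omega_0\to\Omega$ be a regular Lagrangian flow of $b$. Then, for every $t$ such that $T_t$ is normal,
\begin{equation}\label{eq:cauchy}
\tau_t(X_t(x))=\frac{(\Wedge^kA_t(x))\,\tau_0(x)}{\det A_t(x)}\qquad\text{for a.e.\ }x\in\Omega_0.
\end{equation}
\end{theorem}

The condition on Lebesgue points is automatic if $\mu_t\ll\Leb^d$, and the second condition in~\eqref{eq:H} is void for boundaryless currents. We make no claim about existence. By~\eqref{eq:cauchy}, existence in $\Lrm^q$ requires integrability of $A_t$, whereas~\eqref{eq:A} only bounds integrals of $\log|A_t|$.

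The codimension enters for the following reason. Testing a boundaryless $k$-current with a form amounts to averaging its linking numbers with a $(k+1)$-parameter family of closed surfaces of dimension $m-1$. We may discard a small proportion of these surfaces. So it is enough to control the flow outside a set of small $(k+1)$-dimensional Hausdorff content, and this becomes easier as $k$ grows. In Section~\ref{sc:unit} we split a small Sobolev field into a part whose flow is bi-Lipschitz outside such a set and a part that is small in $\Lrm^1(\mu_t)$. Balancing the two parts produces the weight $(\Mcal\mu_t)^{1-1/m}$. In Section~\ref{sc:unique} we blow up along a typical trajectory, where $b$ minus its affine part is small, and obtain Theorems~\ref{thm:cauchy} and~\ref{thm:main}~(i). Section~\ref{sc:nonunique} contains the proof of Theorem~\ref{thm:main}~(ii). The last Section~\ref{sc:further} treats singular currents and the remaining case $m=1$.

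Several ingredients come from earlier work. As in~\cite{BDR2}, we test the equation with forms transported by a flow. Integrating a two-point inequality along trajectories is the method of Crippa and De Lellis~\cite{CDL}, and splitting at a scale set by a maximal function is Hedberg's device~\cite{He}. Thin tubes around trajectories were used for uniqueness by Bianchini and Bonicatto~\cite{BB}.

\section{Notation and preliminaries}\label{sc:prelims}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$ and $B:=B_5$. We fix an even, non-negative $\rho\in\Crm_c^\infty(B_1)$ with unit integral and set $\rho_s(x):=s^{-d}\rho(x/s)$. A Lebesgue point of $f$ is a point $y$ with $\fint_{B_s(y)}|f-f(y)|\to0$ as $s\to0$. Unless stated otherwise, $C$ depends only on $d$, while $C_\omega$ may also depend on a form $\omega$. We assume $m\ge2$ everywhere except in Section~\ref{ss:codim1}.

\subsection{Currents and test paths}
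Our notation for currents follows~\cite{Fed,BDR2}. In particular, $\Mbf$ is the mass, $\Nbf(T):=\Mbf(T)+\Mbf(\partial T)$, and $\partial T=0$ if $k=0$. The choice of norm on multivectors only affects constants. The contraction $\iota_v$ is defined by $\dpr{\xi,\iota_v\alpha}=\dpr{v\wedge\xi,\alpha}$.

A \textbf{test path} in $\Omega$ is a family of $k$-forms $\omega_t=\omega_0+\int_0^t\dot\omega_s\,\dd s$, where $\omega_0$ and all $\dot\omega_s$ are smooth and supported in one compact subset of $\Omega$, and $\int_0^1\|\dot\omega_s\|_{\Crm^j}\,\dd s<\infty$ for every $j$. Suppose that $v\in\Lrm^1_t\Crm^j_{\mathrm{loc}}$ for every $j$ and that $\Phi_t$ are smooth diffeomorphisms of $\R^d$ with $\partial_t\Phi_t=v_t\circ\Phi_t$. If $\varphi_t$ is a test path in $\R^d$, then so is $\omega_t:=(\Phi_t^{-1})^*\varphi_t$, and Cartan's formula gives
\begin{equation}\label{eq:cartan}
\dot\omega_t=(\Phi_t^{-1})^*\dot\varphi_t-\iota_{v_t}d\omega_t-d\iota_{v_t}\omega_t.
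\end{equation}

\begin{lemma}\label{lemma:paths}
For every weak solution $(T_t)$ and every test path $(\omega_t)$,
\begin{equation}\label{eq:paths}
\dpr{T_1,\omega_1}-\dpr{T_0,\omega_0}=\int_0^1\Bigl[\dpr{T_t,\dot\omega_t}+\dpr{b_t\wedge T_t,d\omega_t}+\dpr{b_t\wedge\partial T_t,\omega_t}\Bigr]\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Set $\dot T_s:=-\Lcal_{b_s}T_s$. By~\eqref{eq:integrability}, the function $(s,t)\mapsto\dpr{\dot T_s,\dot\omega_t}$ is integrable on $[0,1]^2$. By~\eqref{eq:weak}, the left-hand side of~\eqref{eq:paths} equals
\[
\int_0^1\dpr{T_0,\dot\omega_t}\;\dd t+\int_0^1\dpr{\dot T_s,\omega_0}\;\dd s+\int_0^1\int_0^1\dpr{\dot T_s,\dot\omega_t}\;\dd s\;\dd t.
\]
The first term and the region $s<t$ of the double integral add up to $\int_0^1\dpr{T_t,\dot\omega_t}\,\dd t$. The rest adds up to $\int_0^1\dpr{\dot T_s,\omega_s}\,\dd s$.
\end{proof}

Condition~\eqref{eq:integrability} may be lost in a moving frame, but~\eqref{eq:paths} is not. We therefore say that a weakly$^*$-continuous family $(T_t)$ is \textbf{carried by} $b$ if
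\[
\Nbf(T_0)+\Nbf(T_1)+\int_0^1\Nbf(T_t)\;\dd t<\infty,\qquad b_t\in\Lrm^1(\mu_t)\quad\text{for a.e.\ }t,
\]
and if for every test path the bracket in~\eqref{eq:paths} is integrable and~\eqref{eq:paths} holds.

\subsection{Maximal functions and weights}
For a non-negative measure or function $\mu$ on $\R^d$ we set
\[
\Mcal\mu(x):=\sup_{s>0}\frac{\mu(B_s(x))}{\Leb^d(B_s)},\qquad
I\mu(x):=\int\frac{\dd\mu(y)}{|x-y|^{d-1}},\qquad
w[\mu]:=1+(\Mcal\mu)^{1-\frac1m}.
\]
Objects defined on a subset of $\R^d$ are first extended by zero. Summing over dyadic annuli gives
\begin{equation}\label{eq:dyadic}
\int_{B_s(x)}\frac{\dd\mu(y)}{|x-y|^{d-1}}\le Cs\sup_{0<a\le s}\frac{\mu(B_a(x))}{\Leb^d(B_a)}.
\end{equation}
Since $\Mcal(|\cdot|^{1-d})\le C|\cdot|^{1-d}$, a finite measure $\mu$ on $B$ therefore satisfies
\begin{equation}\label{eq:riesz}
\Mcal(I\mu)\le CI\mu\le C\Mcal\mu\quad\text{in }B,\qquad\int_BI\mu\;\dd x\le C\mu(B).
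\end{equation}
By a theorem of Coifman and Rochberg~\cite{CR}, for every finite measure $\mu$ the weight $w=w[\mu]$ satisfies $\Mcal w\le Cw$ almost everywhere.

\begin{lemma}\label{lemma:weight}
Let $w=w[\mu]$ for a finite measure $\mu$, and let $f\in\Lrm^1(w\Leb^d)$. Then
\[
\int_{\R^d}w(y)\fint_{B_s(y)}|f(z)-f(y)|\;\dd z\;\dd y
\]
is at most $C\int|f|w\,\dd x$, and it tends to zero as $s\to0$.
\end{lemma}

\begin{proof}
The bound follows from Fubini's theorem and $\Mcal w\le Cw$. The convergence is clear for $f\in\Crm_c(\R^d)$, and it extends to all $f$ by density and the bound.
\end{proof}

\subsection{A homotopy operator}
We use the Bogovski\u{\i} operator for forms, see~\cite[Section~3]{CM}. It is zero on $0$-forms, and for $\omega\in\Dscr^j(B)$ with $j\ge1$ it is given by
\[
\Kcal\omega(x):=-\int\rho(a)\int_1^\infty s^{j-1}\,\iota_{x-a}\,\omega(a+s(x-a))\;\dd s\;\dd a.
\]
It maps $\Dscr^j(B)$ continuously into $\Dscr^{j-1}(B)$, the support of $\Kcal\omega$ lies in the convex hull of $\supp\omega\cup\supp\rho$, and
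\begin{equation}\label{eq:K}
\omega=d\Kcal\omega+\Kcal d\omega\quad\text{if }j\le d-1,\qquad|\Kcal\omega|\le CI|\omega|.
\end{equation}

\subsection{Flows of Sobolev fields}\label{ss:flows}
Let $\Omega_0\subset\Omega$ be a Borel set. A Borel map $X\colon[0,1]\times\Omega_0\to\Omega$ is a \textbf{regular Lagrangian flow} of $b$ if each $t\mapsto X_t(x)$ is an absolutely continuous integral curve of $b$ with $X_0(x)=x$, and if there is $L<\infty$ with
\begin{equation}\label{eq:compression}
\Leb^d(X_t^{-1}(E))\le L\,\Leb^d(E)\qquad\text{for all $t$ and all Borel sets $E$.}
\end{equation}
If $b\in\Lrm^1_t\Wrm^{1,1}_x$, then~\eqref{eq:compression} gives $\int_0^1|Db_t(X_t(x))|\,\dd t<\infty$ for a.e.\ $x$. Hence~\eqref{eq:A} has a unique solution, and its determinant is positive.

On $\T^d$, every $b\in\Lrm^1_t\Wrm^{1,1}_x$ with $\dive b\in\Lrm^1_t\Lrm^\infty_x$ has a regular Lagrangian flow that is defined almost everywhere and satisfies
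\begin{equation}\label{eq:twosided}
L^{-1}\Leb^d\le(X_t)_\#\Leb^d\le L\,\Leb^d
\end{equation}
for some $L$; see~\cite[Section~III]{DL}.

\section{An estimate at unit scale}\label{sc:unit}

In this section we show that a current in $B$ moves little if its velocity is small in a weighted Sobolev norm. We begin with three lemmas in which no current appears.

Let $\Bcal:=\{(z,s)\in\R^d\times(0,\infty):|z|+s\le4\}$, which we regard as a set of closed balls. For a finite non-negative measure $\lambda$ on $\Bcal$ we define
\[
G_\lambda(x):=\lambda\bigl(\{(z,s):|x-z|\le s\}\bigr),\qquad\cost(\lambda):=\int_\Bcal s^{k+1}\;\dd\lambda(z,s).
\]
The function $G_\lambda$ is upper semicontinuous and vanishes outside $\overline B_4$. A vector field $v$ is \textbf{controlled by} $\lambda$ if
\begin{equation}\label{eq:controlled}
|v(x)|\le G_\lambda(x),\qquad|v(x)-v(y)|\le\bigl(G_\lambda(x)+G_\lambda(y)\bigr)|x-y|\qquad\text{for all }x,y\in\R^d.
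\end{equation}

\begin{lemma}[Splitting]\label{lemma:split}
Let $u\in\Wrm^{1,1}(B;\R^d)$, let $\mu$ be a finite measure on $B$, and let $\eps\in(0,1)$. Then there is a smooth vector field $v$, controlled by a measure $\lambda$, such that
\[
\cost(\lambda)+\int_{B_2}|u*\rho_\eps-v|\;\dd\mu\le C\int_B|u|+|Du|\,w[\mu]\;\dd x.
\]
Moreover, $\lambda(\Bcal)+\|v\|_{\Crm^j}\le C_{j,\eps}\|u\|_{\Wrm^{1,1}(B)}$ for every $j$.
\end{lemma}

\begin{proof}
Let $\psi(x):=x\rho(x)$ and $\psi_s(x):=s^{-d}\psi(x/s)$, so that $\partial_s\rho_s=-\dive\psi_s$. For $x\in B_2$ this gives
\[
u*\rho_\eps(x)=u*\rho_1(x)+\int_{B_3}\int_\eps^1Du(z)\,\psi_s(x-z)\;\dd s\;\dd z.
\]
Fix $\chi\in\Crm_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and define
\begin{align*}
\sigma(z)&:=\max\bigl\{\eps,(1+\Mcal\mu(z))^{-1/m}\bigr\},\\
v(x)&:=\chi(x)\,u*\rho_1(x)+\int_{B_3}\int_{\sigma(z)}^1Du(z)\,\psi_s(x-z)\;\dd s\;\dd z.
\end{align*}
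Since $\int|\psi_s(x-z)|\,\dd\mu(x)\le C\Mcal\mu(z)$, we obtain
\[
\int_{B_2}|u*\rho_\eps-v|\;\dd\mu\le C\int_{B_3\cap\{\sigma>\eps\}}|Du|\,\sigma\,\Mcal\mu\;\dd z\le C\int_B|Du|\,w[\mu]\;\dd z.
\]

An $L$-Lipschitz function $f$ that vanishes outside a set $E$ satisfies
\[
|f(x)-f(y)|\le L\bigl(1_E(x)+1_E(y)\bigr)|x-y|.
\]
For $s\le1$ the function $\psi_s(\cdot-z)$ vanishes outside $B_s(z)$, and its supremum and Lipschitz constant are at most $Cs^{-d-1}$. Hence $v$ is controlled by
\[
\lambda:=C\|u\|_{\Lrm^1(B)}\,\delta_{(0,3)}+C\,1_{\{z\in B_3,\ \sigma(z)<s<1\}}\,|Du(z)|\,s^{-d-1}\;\dd z\;\dd s.
\]
As $m\ge2$,
\[
\int_{\sigma(z)}^1s^{k+1}s^{-d-1}\;\dd s=\int_{\sigma(z)}^1s^{-m}\;\dd s\le\sigma(z)^{1-m}\le w[\mu](z),
\]
which gives the bound on the cost. The last assertion holds because $\sigma\ge\eps$.
\end{proof}

The flow of a field of small cost is almost an isometry outside a set whose $(k+1)$-dimensional images are small.

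\begin{lemma}[Exceptional set]\label{lemma:flow}
Let $v_t$ be smooth vector fields controlled by measures $\lambda_t$, both measurable in $t$, with $\int_0^1\lambda_t(\Bcal)+\|v_t\|_{\Crm^j}\,\dd t<\infty$ for every $j$. Let $\Phi_t$ be the flow of $v$ and let $\delta\in(0,1]$. Then there is a compact set $E\subset\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] For every $t$, on $\R^d\setminus E$ the map $\Phi_t-\Id$ is bounded by $\delta$ and $C\delta$-Lipschitz.
\item[(ii)] For every Lipschitz map $F\colon\R^d\to\R^{k+1}$,
\[
\Leb^{k+1}(F(E))\le\frac{C\Lip(F)^{k+1}}{\delta}\int_0^1\cost(\lambda_t)\;\dd t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
g_t(x):=\int_0^tG_{\lambda_a}(\Phi_a(x))\;\dd a,\qquad U_t:=\{g_t<\delta\},\qquad E:=\R^d\setminus U_1.
\]
By Fatou's lemma $g_t$ is upper semicontinuous, and it vanishes outside $\overline B_4$. So $E$ is compact. From~\eqref{eq:controlled} and Gr\"onwall's lemma we get
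\begin{equation}\label{eq:bilip}
e^{-2\delta}|x-y|\le|\Phi_t(x)-\Phi_t(y)|\le e^{2\delta}|x-y|\qquad\text{for }x,y\in U_t.
\end{equation}

\medskip\noindent\textit{Ad~(i).}
Since $U_1\subset U_t$, it suffices to integrate~\eqref{eq:controlled} along trajectories and use~\eqref{eq:bilip}.

\medskip\noindent\textit{Ad~(ii).}
Let $\xi\colon F(E)\to E$ be a Borel right inverse of $F$, for example the lexicographically smallest point of each fibre in $E$. Let $\nu$ be the image under $\xi$ of Lebesgue measure on $F(E)$. For every Borel set $S$ we have $\xi^{-1}(S)\subset F(S)$, hence
\[
\nu(S)\le C\bigl(\Lip(F)\diam S\bigr)^{k+1}.
\]
If $x\in E$, the non-decreasing, absolutely continuous function $t\mapsto g_t(x)$ reaches the value $\delta$. Therefore
\[
\int_0^11_{U_t}(x)\,G_{\lambda_t}(\Phi_t(x))\;\dd t=\delta.
\]
Integrating with respect to $\nu$, we find
\[
\delta\,\Leb^{k+1}(F(E))=\int_0^1\int_\Bcal\nu\bigl(U_t\cap\Phi_t^{-1}(\overline B_s(z))\bigr)\;\dd\lambda_t(z,s)\;\dd t.
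\]
By~\eqref{eq:bilip}, the set inside the integral has diameter at most $2e^2s$. The claim follows.
\end{proof}

Next we modify a test form so that its differential avoids the exceptional set. It is essential that the differential does not grow, as it would under a cut-off.

\begin{lemma}[Avoidance]\label{lemma:form}
Let $\omega=f\,dx_{i_1}\wedge\dots\wedge dx_{i_k}$ with $f\in\Crm_c^\infty(B_1)$, and set $F:=(f,x_{i_1},\dots,x_{i_k})$. Let $E\subset\R^d$ be compact, with $\Leb^{k+1}(F(E))\le a^{k+1}$ for some $a>0$. Then there is $\tilde\omega\in\Dscr^k(B_1)$ with
\[
\|\tilde\omega-\omega\|_\infty\le C_\omega a,\qquad|d\tilde\omega|\le|d\omega|,\qquad E\cap\supp d\tilde\omega=\emptyset.
\]
\end{lemma}

\begin{proof}
Let $(y_0,\dots,y_k)$ be the coordinates of $\R^{k+1}$. Choose $\theta\in\Crm_c^\infty(\R^{k+1};[0,1])$ that is even in $y_0$, equals $1$ near $F(E)$, and satisfies $\int\theta\le3a^{k+1}$. Let $Y$ be the convolution of $\theta$ with $c_k\,y/|y|^{k+1}$, where $c_k$ is chosen so that $\dive Y=\theta$. Then $Y$ is smooth, its component $Y_0$ is odd in $y_0$, and
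\[
\|Y\|_\infty\le C\int_{|y|<a}|y|^{-k}\;\dd y+Ca^{-k}\int\theta\;\dd y\le Ca.
\]
Set
\[
\alpha:=\iota_Y(dy_0\wedge\dots\wedge dy_k),\qquad\tilde\omega:=\omega-F^*\alpha.
\]
Outside $\supp f$ we have $F^*dy_0=0$ and $Y_0\circ F=0$, hence $F^*\alpha=0$. So $\tilde\omega\in\Dscr^k(B_1)$, and $\|\tilde\omega-\omega\|_\infty\le C_\omega a$. Finally, $F^*(dy_0\wedge\dots\wedge dy_k)=d\omega$, so that $d\tilde\omega=(1-\theta\circ F)\,d\omega$.
\end{proof}

We now combine the three lemmas, first for boundaryless currents and with a forcing term.

\begin{proposition}\label{prop:cycles}
There is $\delta_0=\delta_0(d)\in(0,1)$ with the following property. Let $(Z_t)$ be a weakly$^*$-continuous family of boundaryless $k$-currents in $B$ with
\[
\Mbf(Z_0)+\Mbf(Z_1)+\int_0^1\Mbf(Z_t)\;\dd t<\infty.
\]
Let $u$ be a Borel vector field with $u_t\in\Crm^2(B;\R^d)$ and $\sup_t\|D^2u_t\|_\infty<\infty$, and let $(R_t)$ be a measurable family of $(k+1)$-currents. Assume that
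\begin{equation}\label{eq:forced}
\dpr{Z_1,\omega_1}-\dpr{Z_0,\omega_0}=\int_0^1\Bigl[\dpr{Z_t,\dot\omega_t}+\dpr{u_t\wedge Z_t+R_t,d\omega_t}\Bigr]\dd t
\end{equation}
for every test path in $B$, and that for some $\delta\in(0,\delta_0]$,
\begin{equation}\label{eq:small}
\int_0^1\biggl[\Mbf(R_t)+\int_B|u_t|+|Du_t|\,w[\|Z_t\|]\;\dd x\biggr]\dd t\le\delta^{k+2}.
\end{equation}
Then, for every $\omega\in\Dscr^k(B_1)$,
\[
|\dpr{Z_1-Z_0,\omega}|\le C_\omega\,\delta\,\bigl(1+\Mbf(Z_0)+\Mbf(Z_1)\bigr).
\]
\end{proposition}

The bound on $D^2u$ is a qualitative assumption and does not enter the estimate.

\begin{proof}
By linearity we may assume that $\omega$ has the form considered in Lemma~\ref{lemma:form}.

\step{1}
Since $\rho$ is even, $|u_t-u_t*\rho_\eps|\le C\eps^2\|D^2u_t\|_\infty$ in $B_2$. So we can fix $\eps\in(0,1)$ with
\[
\int_0^1\int_{B_2}|u_t-u_t*\rho_\eps|\;\dd\|Z_t\|\;\dd t\le\delta^{k+2}.
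\]
For a.e.\ $t$ apply Lemma~\ref{lemma:split} to $u_t$ and $\|Z_t\|$. The resulting $v_t$ and $\lambda_t$ are measurable in $t$, since they are given by explicit formulas. They satisfy the assumptions of Lemma~\ref{lemma:flow}, and
\begin{equation}\label{eq:split}
\int_0^1\biggl[\cost(\lambda_t)+\int_{B_2}|u_t-v_t|\;\dd\|Z_t\|\biggr]\dd t\le C\delta^{k+2}.
\end{equation}
Let $\Phi_t$ and $E$ be given by Lemma~\ref{lemma:flow}. Then $\Leb^{k+1}(F(E))\le C_\omega\delta^{k+1}$. Lemma~\ref{lemma:form} provides $\tilde\omega\in\Dscr^k(B_1)$ with
\begin{equation}\label{eq:tilde}
\|\tilde\omega-\omega\|_\infty\le C_\omega\delta,\qquad\|d\tilde\omega\|_\infty\le C_\omega,\qquad K:=\supp d\tilde\omega\subset B_1\setminus E.
\end{equation}

\step{2}
The flow fixes every point outside $\overline B_4$, so $\omega_t:=(\Phi_t^{-1})^*\tilde\omega$ is a test path in $B$. We have no useful bound on $\omega_t$ itself. However, by Lemma~\ref{lemma:flow}~(i), for $\delta_0$ small we have $|D\Phi_t-\Id|\le1/2$ on the open set $\R^d\setminus E$. Hence
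\[
\supp d\omega_t=\Phi_t(K)\subset B_2,\qquad\|d\omega_t\|_\infty\le C_\omega.
\]
By~\eqref{eq:cartan} and $\partial Z_t=0$ we have $\dpr{Z_t,\dot\omega_t}=-\dpr{v_t\wedge Z_t,d\omega_t}$. So~\eqref{eq:forced},~\eqref{eq:small} and~\eqref{eq:split} give
\begin{equation}\label{eq:step2}
|\dpr{Z_1,\omega_1}-\dpr{Z_0,\tilde\omega}|=\biggl|\int_0^1\dpr{(u_t-v_t)\wedge Z_t+R_t,d\omega_t}\;\dd t\biggr|\le C_\omega\delta^{k+2}.
\end{equation}

\step{3}
To compare $\omega_1$ with $\tilde\omega$, we replace $\Phi_1$ by a map that is close to the identity everywhere. By Lemma~\ref{lemma:flow}~(i), the restriction of $\Phi_1-\Id$ to $\R^d\setminus E$ extends to a map $\bar h$ on $\R^d$ with $\|\bar h\|_\infty+\Lip(\bar h)\le C\delta$. Take $\zeta\in\Crm_c^\infty(\R^d\setminus E;[0,1])$ equal to $1$ near $K$, and set
\[
h:=\zeta\bar h+(1-\zeta)\,\bar h*\rho_\kappa,
\]
where $\kappa>0$ satisfies $\kappa\|D\zeta\|_\infty\le1$. Then $h$ is smooth, $h=\Phi_1-\Id$ near $K$, and $\|h\|_\infty+\|Dh\|_\infty\le C\delta\le1/2$ for $\delta_0$ small.

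The maps $\Psi_s:=\Id+sh$, $s\in[0,1]$, are therefore diffeomorphisms of $\R^d$. The forms $\eta_s:=(\Psi_s^{-1})^*\tilde\omega$ belong to $\Dscr^k(B_2)$ and satisfy $\|d\eta_s\|_\infty\le C_\omega$. By~\eqref{eq:cartan} and $\partial Z_1=0$,
\begin{equation}\label{eq:step3}
|\dpr{Z_1,\eta_1-\tilde\omega}|=\biggl|\int_0^1\dpr{(h\circ\Psi_s^{-1})\wedge Z_1,d\eta_s}\;\dd s\biggr|\le C_\omega\delta\,\Mbf(Z_1).
\end{equation}
The forms $d\eta_1$ and $d\omega_1$ both vanish outside $\Psi_1(K)=\Phi_1(K)$. They agree on this set, because $\Psi_1=\Phi_1$ near $K$. Thus $\eta_1-\omega_1$ is closed, and by~\eqref{eq:K} it equals $d\Kcal(\eta_1-\omega_1)$. It follows that $\dpr{Z_1,\eta_1}=\dpr{Z_1,\omega_1}$. Together with~\eqref{eq:tilde},~\eqref{eq:step2} and~\eqref{eq:step3}, this proves the proposition.
\end{proof}

A boundary can be absorbed into the forcing term. For a family $(S_t)$ of $k$-currents in $B$, with $\nu_t:=\|S_t\|+\|\partial S_t\|$, define the seminorm
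\[
\Ecal(u):=\int_0^1\biggl[\int_B|u_t|+|Du_t|\,w[\nu_t]\;\dd x+\int_B|u_t|+I|u_t|\;\dd\|\partial S_t\|\biggr]\dd t.
\]

\begin{proposition}\label{prop:unit}
There is $\delta_1=\delta_1(d)\in(0,1)$ with the following property. Let $(S_t)$ be carried by $u$ in $B$. Suppose that there are Borel vector fields $u^n$, of class $\Crm^2$ in space and each with $\sup_t\|D^2u^n_t\|_\infty<\infty$, such that
\begin{equation}\label{eq:approx}
\Ecal(u^n-u)+\int_0^1\int_B|u^n_t-u_t|\;\dd\|S_t\|\;\dd t\to0.
\end{equation}
If $\Ecal(u)\le\delta^{k+2}$ for some $\delta\in(0,\delta_1]$, then, for every $\omega\in\Dscr^k(B_1)$,
\[
|\dpr{S_1-S_0,\omega}|\le C_\omega\,\delta\,\bigl(1+\Nbf(S_0)+\Nbf(S_1)\bigr).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:K} we can write $S_t=Z_t+P_t$, where
\[
\dpr{Z_t,\varphi}:=\dpr{S_t,\Kcal d\varphi},\qquad\dpr{P_t,\varphi}:=\dpr{\partial S_t,\Kcal\varphi}.
\]
Clearly $\partial Z_t=0$. Whenever $S_t$ is normal,~\eqref{eq:K} gives $\|P_t\|\le C\,(I\|\partial S_t\|)\,\Leb^d$. By~\eqref{eq:riesz} it follows that
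\[
\Mbf(Z_t)\le C\Nbf(S_t),\qquad w[\|Z_t\|]\le Cw[\nu_t]\quad\text{in }B.
\]
Given a test path $\omega_t$, apply~\eqref{eq:paths} to $S_t$ and the test path $\Kcal d\omega_t$. Since $d\Kcal d\omega_t=d\omega_t$, we obtain~\eqref{eq:forced} with $u^n$ in place of $u$ and with
\[
\dpr{R_t,\eta}:=\dpr{(u_t-u^n_t)\wedge S_t+u^n_t\wedge P_t,\eta}+\dpr{u_t\wedge\partial S_t,\Kcal\eta}.
\]
Using $\|\Kcal\eta\|_\infty\le C\|\eta\|_\infty$ and the symmetry of $I$, we get
\[
\Mbf(R_t)\le C\int_B|u_t-u^n_t|\;\dd\|S_t\|+C\int_BI|u^n_t|+|u_t|\;\dd\|\partial S_t\|.
\]
So for large $n$ the left-hand side of~\eqref{eq:small} is at most $(C\delta)^{k+2}$. If $\delta_1$ is small, Proposition~\ref{prop:cycles} gives the desired bound for $\dpr{Z_1-Z_0,\omega}$. Finally,~\eqref{eq:paths} for the constant path $d\Kcal\omega$ yields
\[
|\dpr{P_1-P_0,\omega}|=\biggl|\int_0^1\dpr{u_t\wedge\partial S_t,d\Kcal\omega}\;\dd t\biggr|\le C_\omega\,\Ecal(u)\le C_\omega\delta.\qedhere
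\]
\end{proof}

\section{Uniqueness of solutions}\label{sc:unique}

Let $b$ and $(T_t)$ be as in Theorem~\ref{thm:cauchy}, and set $w_t:=w[\mu_t]$. By assumption, $|Db|\,w$ is integrable on $(0,1)\times\Omega$. The first lemma supplies the approximations required in Proposition~\ref{prop:unit}.

\begin{lemma}\label{lemma:approx}
Let $\Omega'\Subset\Omega$ and $\hat\mu_t:=\mu_t+(1+I\|\partial T_t\|)\Leb^d$. There are Borel vector fields $b^n$, smooth in space and each with $\sup_t\|D^2b^n_t\|_\infty<\infty$, such that
\[
\int_0^1\biggl[\int_{\Omega'}|b^n_t-b_t|\;\dd\hat\mu_t+\int_{\Omega'}|Db^n_t-Db_t|\,w_t\;\dd x\biggr]\dd t\to0.
\]
\end{lemma}

\begin{proof}
By the symmetry of $I$ and~\eqref{eq:dyadic},
\[
\int_\Omega(1+|b_t|)\,I\|\partial T_t\|\;\dd x\le C\diam(\Omega)\int_\Omega1+\Mcal|b_t|\;\dd\|\partial T_t\|.
\]
Hence $\int_0^1\int_\Omega(1+|b_t|)\,\dd\hat\mu_t\,\dd t<\infty$, by~\eqref{eq:integrability} and~\eqref{eq:H}.

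Let $b^L$ be the composition of $b$ with the nearest-point projection onto $\overline B_L$. Then $|b^L|\le|b|$ and $|Db^L|\le|Db|$, and $Db^L=Db$ almost everywhere on $\{|b|\le L\}$. By dominated convergence, $b^L\to b$ in the required sense as $L\to\infty$. Lebesgue points of $b_t$ are also Lebesgue points of $b_t^L$. So we may assume that $b$ is bounded.

In this case take $b^n_t:=b_t*\rho_{1/n}$. For a.e.\ $t$ these fields converge boundedly to $b_t$ at $\hat\mu_t$-almost every point, which deals with the first term. The second term tends to zero by Lemma~\ref{lemma:weight} and dominated convergence in $t$.
\end{proof}

We now measure how far $b$ is from being affine at scale $r$. Set
\[
J_r(t,z):=Db_t*\rho_r(z),\qquad\beta(y)=\beta_{r,t,z}(y):=b_t(y)-b_t(z)-J_r(t,z)(y-z).
\]
For $\Lambda\ge1$ and $z\in\Omega$ with $\dist(z,\partial\Omega)>3\Lambda r$, write $Q:=B_{\Lambda r}(z)$ and define
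\begin{align*}
e_{r,\Lambda}(t,z):={}&|J_r(t,z)-Db_t(z)|+\frac1{r^d}\int_Q\frac{|\beta|}r\;\dd y+\frac1{r^d}\int_Q|D\beta|\,w_t\;\dd y\\
&+\frac1{r^d}\int_Q|\beta|+\frac{I(1_Q|\beta|)}r\;\dd\|\partial T_t\|.
\end{align*}
This quantity is non-decreasing in $\Lambda$. In the rest of this section, constants may depend on $\Lambda$.

\begin{lemma}\label{lemma:error}
For all $\Lambda\ge1$ and $\Omega'\Subset\Omega$ we have $e_{r,\Lambda}\to0$ in $\Lrm^1((0,1)\times\Omega')$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $s:=\Lambda r$. The first term tends to zero because $Db\in\Lrm^1$. For a.e.\ pair $(z,h)$ with $|h|<s$,
\[
\frac{|\beta(z+h)|}r\le\Lambda\int_0^1|Db_t(z+ah)-J_r(t,z)|\;\dd a.
\]
So the second term tends to zero by the continuity of translations in $\Lrm^1$.

If $y\in Q$, then $B_r(z)\subset Q\subset B_{2s}(y)$, and hence
\[
|D\beta(y)|=|Db_t(y)-J_r(t,z)|\le C\fint_{B_{2s}(y)}|Db_t-Db_t(y)|.
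\]
We integrate the third term first with respect to $z\in B_s(y)$, which cancels the factor $r^{-d}$. What remains tends to zero by Lemma~\ref{lemma:weight} and dominated convergence in $t$.

For the last term let
\[
o_r(t,y):=\sup_{0<a\le2s}\fint_{B_a(y)}|b_t-b_t(y)|.
\]
Let $y\in Q$. Writing $J_r(t,z)=\int(b_t(y')-b_t(y))\otimes\nabla\rho_r(z-y')\,\dd y'$, we see that $r|J_r(t,z)|\le Co_r(t,y)$. Therefore
\[
|\beta(y')|\le|b_t(y')-b_t(y)|+|b_t(y)-b_t(z)|+Co_r(t,y)\qquad\text{for all }y'\in Q.
\]
With~\eqref{eq:dyadic} this gives
\[
|\beta(y)|+\frac{I(1_Q|\beta|)(y)}r\le C\bigl(|b_t(y)-b_t(z)|+o_r(t,y)\bigr).
\]
Integrating again with respect to $z\in B_s(y)$ first, we bound the integral of the last term by
\[
C\int_0^1\int_\Omega o_r(t,y)\;\dd\|\partial T_t\|(y)\;\dd t.
\]
Now $o_r(t,\cdot)\le\Mcal|b_t|+|b_t|$, and $o_r(t,y)\to0$ at every Lebesgue point of $b_t$. We conclude by dominated convergence.
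\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
After restricting and rescaling the time interval, we may assume that $t=1$ and that $T_1$ is normal.

\step{1}
We choose a trajectory. Let $\Omega_j:=\{z\in\Omega:\dist(z,\partial\Omega)>1/j\}$ for $j\ge1$. By Lemma~\ref{lemma:error} there are radii $0<r_j<1/(3j^2)$ with $\|e_{r_j,j}\|_{\Lrm^1((0,1)\times\Omega_j)}\le2^{-j}$. By~\eqref{eq:compression},
\[
\sum_j\int_0^1(1_{\Omega_j}e_{r_j,j})(t,X_t(x))\;\dd t<\infty\qquad\text{for a.e.\ }x\in\Omega_0.
\]
Each trajectory lies in $\Omega_j$ for large $j$. Hence, for a.e.\ $x$, the curve $z_t:=X_t(x)$ satisfies $\int_0^1|Db_t(z_t)|\,\dd t<\infty$ and
\begin{equation}\label{eq:good1}
\lim_{j\to\infty}\int_0^1e_{r_j,\Lambda}(t,z_t)\;\dd t=0\qquad\text{for every }\Lambda\ge1.
\end{equation}
By~\eqref{eq:compression} and the differentiation theorem for measures, for a.e.\ $x$ and $i=0,1$ we also have
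\begin{equation}\label{eq:good2}
\Mcal\mu_i(z_i)<\infty,\qquad\lim_{s\to0}s^{-d}\,\bigl\|T_i-\tau_i(z_i)\Leb^d\bigr\|(B_s(z_i))=0.
\end{equation}
Fix such a point $x$. From now on $r=r_j$ with $j$ large.

\step{2}
We pass to a moving frame. Let $A^r_t$ solve $\partial_tA^r_t=J_r(t,z_t)A^r_t$ with $A^r_0=\Id$. By~\eqref{eq:good1} and Gr\"onwall's lemma, $A^r_t\to A_t(x)$ uniformly in $t$. So there is $\Lambda$ such that $A^r_t$ and its inverse have operator norm at most $\Lambda/5$, for all $t$ and all large $j$. The affine maps
\[
\Theta_t(y):=z_t+rA^r_ty
\]
send $B$ into $B_{\Lambda r}(z_t)$. They satisfy $\partial_t\Theta_t=\ell_t\circ\Theta_t$, where $\ell_t(y):=b_t(z_t)+J_r(t,z_t)(y-z_t)$. Note that $b_t-\ell_t=\beta_{r,t,z_t}=:\beta_t$. In $B$ define
\[
\dpr{S_t,\varphi}:=r^{-m}\dpr{T_t,(\Theta_t^{-1})^*\varphi},\qquad u_t:=(rA^r_t)^{-1}\,\beta_t\circ\Theta_t.
\]
Since $m+k=d$,
\begin{equation}\label{eq:scaled}
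\|S_t\|\le Cr^{-d}(\Theta_t^{-1})_\#\|T_t\|,\qquad\|\partial S_t\|\le Cr^{1-d}(\Theta_t^{-1})_\#\|\partial T_t\|.
\end{equation}
If $\varphi_t$ is a test path in $B$, then $\omega_t:=(\Theta_t^{-1})^*\varphi_t$ is a test path in $\Omega$. By~\eqref{eq:cartan}, for a.e.\ $t$ the bracket in~\eqref{eq:paths} equals
\begin{multline*}
\dpr{T_t,(\Theta_t^{-1})^*\dot\varphi_t}+\dpr{\beta_t\wedge T_t,d\omega_t}+\dpr{\beta_t\wedge\partial T_t,\omega_t}\\
=r^m\Bigl[\dpr{S_t,\dot\varphi_t}+\dpr{u_t\wedge S_t,d\varphi_t}+\dpr{u_t\wedge\partial S_t,\varphi_t}\Bigr].
\end{multline*}
By Lemma~\ref{lemma:paths}, $(S_t)$ is carried by $u$.

\step{3}
We check the assumptions of Proposition~\ref{prop:unit}. From~\eqref{eq:scaled} we get $w[\nu_t]\le Cw_t\circ\Theta_t$. Moreover, in $B$,
\[
|u_t|\le\frac Cr|\beta_t|\circ\Theta_t,\qquad|Du_t|\le C|D\beta_t|\circ\Theta_t,\qquad I|u_t|\le\frac C{r^2}\,I\bigl(1_{B_{\Lambda r}(z_t)}|\beta_t|\bigr)\circ\Theta_t.
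\]
A change of variables and~\eqref{eq:good1} now give
\[
\Ecal(u)\le C\int_0^1e_{r,\Lambda}(t,z_t)\;\dd t\to0\qquad\text{as }j\to\infty.
\]
For fixed $r$, choose $\Omega'\Subset\Omega$ containing all the balls $B_{\Lambda r}(z_t)$, and let $b^n$ be given by Lemma~\ref{lemma:approx}. Each of the fields
\[
u^n_t:=(rA^r_t)^{-1}(b^n_t-\ell_t)\circ\Theta_t
\]
has bounded second derivatives in space. The same estimates, with $b^n_t-b_t$ in place of $\beta_t$, and the symmetry of $I$ show that~\eqref{eq:approx} holds.

\step{4}
By~\eqref{eq:good2} and~\eqref{eq:scaled}, $\Nbf(S_0)$ and $\Nbf(S_1)$ stay bounded as $j\to\infty$. Proposition~\ref{prop:unit} therefore yields
\[
\dpr{S_1-S_0,\omega}\to0\qquad\text{for every }\omega\in\Dscr^k(B_1).
\]
On the other hand,~\eqref{eq:good2} and a change of variables show that, for $i=0,1$, the currents $S_i$ converge in mass in $B$ to the constant current
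\[
\det A_i(x)\,(\Wedge^kA_i(x))^{-1}\tau_i(z_i)\,\Leb^d.
\]
The two constants must agree, and this is~\eqref{eq:cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $T$ be a solution in either of the two classes. Lift $b$, $T$ and the flow $X$ of Section~\ref{ss:flows} to $\R^d$. Take $\Omega:=B_N$, and let $\Omega_0$ be the set of points whose trajectory stays in $B_N$. For a.e.\ $t$ we have $\mu_t\ll\Leb^d$, so the condition on Lebesgue points holds.

We check~\eqref{eq:H}. If $q>1$, the maximal theorem shows that $(\Mcal\mu_t)^{1-1/m}$ is bounded in $\Lrm^{mq/(m-1)}(\Omega)$, uniformly in $t$. If $q=1$, then~\eqref{eq:range} means $p>m$, so $p'(1-1/m)<1$, and the weak $(1,1)$ inequality gives a uniform bound in $\Lrm^{p'}(\Omega)$. In both cases the first condition follows from H\"older's inequality. The second condition is void if $\partial T_t=0$. Otherwise it follows from $\Mcal|b|\in\Lrm^1_t\Lrm^{q'}(\Omega)$. This holds by the maximal theorem if $q'>1$. If $q'=1$, we first use that $b\in\Lrm^1_t\Lrm^{d/(d-1)}_x$ by the Sobolev embedding.

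Letting $N\to\infty$, we obtain~\eqref{eq:cauchy} for a.e.\ $t$ and a.e.\ $x\in\T^d$. By~\eqref{eq:twosided}, this determines $\tau_t$ almost everywhere. So two solutions with the same initial datum agree for a.e.\ $t$, and then for all $t$ by weak$^*$ continuity.
\end{proof}

\begin{remark}
The same proof gives uniqueness of boundaryless solutions $T\in\Lrm^{q_1}_t\Lrm^q_x$ for $b\in\Lrm^{p_1}_t\Wrm^{1,p}_x$ with $\dive b\in\Lrm^1_t\Lrm^\infty_x$, provided that~\eqref{eq:range} holds and
\[
\frac1{p_1}+\frac{m-1}{mq_1}\le1.
\]
For $k=0$ this is the range found in~\cite{Hu}.
\end{remark}

\section{Non-uniqueness of solutions}\label{sc:nonunique}

Part~(ii) of Theorem~\ref{thm:main} reduces to the following statement in dimension $m$.

\begin{proposition}\label{prop:scalar}
Suppose that~\eqref{eq:range} fails. Then there are a divergence-free field $v\in\Crm([0,1];\Wrm^{1,p}(\T^m;\R^m))$ and a non-zero $f\in\Crm([0,1];\Lrm^q(\T^m))$ such that
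\[
fv\in\Lrm^1((0,1)\times\T^m),\qquad\partial_tf+\dive(fv)=0,\qquad f_0=0.
\]
\end{proposition}

Except for the point $(m,1)$, this is the theorem of Bru\`e, Colombo and Kumar. For that point, it is noted in~\cite[Remark~1.2]{CS} that their method can be adapted. We give a short direct proof, which combines the travelling blobs of Modena and Sattig~\cite{MSa} with a logarithmic cut-off.

\begin{proof}
If $\frac1p+\frac{m-1}{mq}>1$, then $p,q<\infty$. In this range,~\cite[Theorem~1.1]{BCK} provides a compactly supported, divergence-free $v\in\Crm([0,1];\Wrm^{1,p}\cap\Lrm^{q'}(\R^m))$ and two distinct solutions in $\Crm([0,1];\Lrm^q(\R^m))$ with the same initial datum. Their difference vanishes outside any ball that contains the supports of all $v_t$. We conclude by rescaling and periodising. It remains to treat $(p,q)=(m,1)$.

\step{1}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $L\ge1$ let $\zeta(x):=\chi(L^{-1}\log(1/|x|))$. For each $j\in\{1,\dots,m\}$ pick $l\ne j$ and set
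\[
W_j:=\partial_l(x_l\zeta)\,\ee_j-\partial_j(x_l\zeta)\,\ee_l.
\]
This field is smooth and divergence-free. It equals $\ee_j$ for $|x|\le e^{-2L}$ and vanishes for $|x|\ge e^{-L}$. In between, $|W_j|\le C$ and $|DW_j|\le C/(L|x|)$, so $\int|DW_j|^m\le CL^{1-m}$. Hence $W_j\to0$ in $\Wrm^{1,m}$ as $L\to\infty$.

\step{2}
Call a smooth triple $(f,v,R)$ on $[0,1]\times\T^m$ \emph{admissible} if
\[
\partial_tf+\dive(fv)=\dive R,\qquad\dive v=0,
\]
and if $f$ and $R$ vanish for $t\le1/2$. We claim that for every such triple and every $\eps>0$ there is an admissible $(f',v',R')$ with
\begin{equation}\label{eq:iteration}
\begin{gathered}
\|f'-f\|_{\Crm_t\Lrm^1_x}+\|v'-v\|_{\Crm_t\Wrm^{1,m}_x}+\|R'\|_{\Lrm^1}\le\eps,\\
\|f'v'-fv\|_{\Lrm^1}\le m\|R\|_{\Lrm^1}+\eps.
\end{gathered}
\end{equation}

Let $\Lambda\ge1$ and $n\in\mathbb N$. For $1\le i\le n$ and $1\le j\le m$, let $x_{ij}(t)$ be an integral curve of $v+\Lambda\ee_j$. We choose the initial points so that $\frac1n\sum_i\delta_{x_{ij}(0)}$ converges weakly$^*$ to $\Leb^m$ as $n\to\infty$, for each $j$. The flows preserve volume, so the same holds at every time. We can also arrange that no two curves are at the same place at the same time. Indeed, the initial points that lead to a collision with a given curve lie on a smooth curve, which is negligible because $m\ge2$.

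Take $L$ so large that the balls of radius $e^{-L}$ around the points $x_{ij}(t)$ are disjoint at every time. With $s:=e^{-2L}$ and $\rho_s$ the mollifier in $\R^m$, define
\[
a_{ij}(t):=-\frac{R_j(t,x_{ij}(t))}{n\Lambda},\qquad\vartheta_{ij}:=a_{ij}\,\rho_s(\cdot-x_{ij}),\qquad\vartheta:=\sum_{i,j}\vartheta_{ij},
\]
and
\[
V:=\Lambda\sum_{i,j}W_j(\cdot-x_{ij}),\qquad h:=\sum_{i,j}\dot a_{ij}\,\rho_s(\cdot-x_{ij}),\qquad Q:=\sum_{i,j}\vartheta_{ij}\,\bigl(v-v(t,x_{ij})\bigr).
\]
Since $V=\Lambda\ee_j$ on the support of $\vartheta_{ij}$, we have $\partial_t\vartheta+\dive(\vartheta(v+V))=h+\dive Q$. Denote spatial means by a bar. Then the triple
\[
f':=f+\vartheta-\bar\vartheta,\qquad v':=v+V,\qquad R':=\nabla\Delta^{-1}(\dive R+h-\bar h)+fV+Q
\]
is admissible.

We let first $L\to\infty$, then $n\to\infty$, and finally $\Lambda\to\infty$. Throughout, $\|\vartheta\|_{\Crm_t\Lrm^1_x}\le m\|R\|_\infty/\Lambda$. In the first limit, $V\to0$ in $\Crm_t\Wrm^{1,m}_x$ and $Q\to0$ in $\Lrm^1$. Next,
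\[
\dot a_{ij}=-\frac1n\Bigl(\partial_jR_j+\frac1\Lambda(\partial_t+v\cdot\nabla)R_j\Bigr)(t,x_{ij}).
\]
So $h_t$ is bounded in $\Lrm^1(\T^m)$, uniformly in $t$ and in the parameters, and in the iterated limit it converges weakly$^*$ to $-\dive R_t$. The operator $g\mapsto\nabla\Delta^{-1}(g-\bar g)$ is compact from measures to $\Lrm^1(\T^m)$. By dominated convergence in $t$, we get $R'\to0$ in $\Lrm^1$. Finally,
\[
f'v'-fv=\vartheta V+(f-\bar\vartheta)V+(\vartheta-\bar\vartheta)v.
\]
The last two terms tend to zero in $\Lrm^1$, and
\[
\|\vartheta V\|_{\Lrm^1}=\frac1n\sum_{i,j}\int_0^1|R_j(t,x_{ij}(t))|\;\dd t\to\sum_j\|R_j\|_{\Lrm^1}\le m\|R\|_{\Lrm^1}.
\]
This proves the claim.

\step{3}
Start from a smooth, non-zero $f$ that has zero mean at all times and vanishes for $t\le1/2$, with $v=0$ and $R=\nabla\Delta^{-1}\partial_tf$. Iterate Step~2 with parameters $\eps$ whose sum is less than $\|f\|_{\Crm_t\Lrm^1_x}$. By~\eqref{eq:iteration}, the densities converge in $\Crm_t\Lrm^1_x$ to a non-zero limit, the velocities converge in $\Crm_t\Wrm^{1,m}_x$, and the errors tend to zero in $\Lrm^1$. The products form a Cauchy sequence in $\Lrm^1$. Along a subsequence everything converges almost everywhere, so their limit is the product of the limits.
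\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
Write $x=(x',x'')\in\T^k\times\T^m$. With $v$ and $f$ from Proposition~\ref{prop:scalar}, set
\[
b_t(x):=(0,v_t(x'')),\qquad T_t:=f_t(x'')\,\ee_1\wedge\dots\wedge\ee_k\,\Leb^d.
\]
For a $k$-form $\omega$ let $\phi(x''):=\int_{\T^k}\dpr{\ee_1\wedge\dots\wedge\ee_k,\omega(x',x'')}\,\dd x'$. Derivatives with respect to $x'$ integrate to zero. Hence $\partial T_t=0$ and
\[
\dpr{T_t,\omega}=\int_{\T^m}f_t\,\phi\;\dd x'',\qquad\dpr{b_t\wedge T_t,d\omega}=\int_{\T^m}f_t\,v_t\cdot\nabla\phi\;\dd x''.
\]
So~\eqref{eq:weak} is the continuity equation for $f$, and~\eqref{eq:integrability} holds because $f,fv\in\Lrm^1$.
\end{proof}

\section{Singular currents and codimension one}\label{sc:further}

\subsection{Singular currents}
Theorem~\ref{thm:cauchy} also applies to currents without a density. For example, it shows that an incompressible flow in $\Lrm^1_t\Wrm^{1,p}(\T^3)$ with $p>2$ cannot spread a closed curve into a diffuse field while the mass stays bounded.

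\begin{proposition}
Let $0\le k\le d-2$ and $p>m$. Let $b\in\Lrm^1((0,1);\Wrm^{1,p}(\T^d;\R^d))$ with $\dive b\in\Lrm^1_t\Lrm^\infty_x$, where $b_t$ is the precise representative for a.e.\ $t$. Let $(T_t)$ be a boundaryless weak solution with $\sup_t\Mbf(T_t)<\infty$. Then~\eqref{eq:cauchy} holds for every $t$ and a.e.\ $x\in\T^d$. In particular, if $T_0$ is singular with respect to $\Leb^d$, then so is every $T_t$.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:H} holds as in the case $q=1$ of Theorem~\ref{thm:main}~(i), since the weak $(1,1)$ inequality is valid for measures. If $p>d$, then $b_t$ is continuous. Otherwise its non-Lebesgue points form a set of Hausdorff dimension at most $d-p<k$, see~\cite[Sections~4.7 and~4.8]{EG}. The mass measure of a normal $k$-current vanishes on $\mathscr H^k$-negligible sets, see~\cite[4.1.21 and~4.2.14]{Fed}. So Theorem~\ref{thm:cauchy} applies. The last assertion follows from~\eqref{eq:twosided}.
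\end{proof}

\subsection{Codimension one}\label{ss:codim1}
For $m=1$ a boundaryless current is locally a gradient, and the chain rule gives uniqueness for all exponents.

\begin{proposition}
Let $k=d-1$ and $b\in\Lrm^1((0,1);\Wrm^{1,1}(\T^d;\R^d))$ with $\dive b\in\Lrm^1_t\Lrm^\infty_x$. Then every boundaryless weak solution $T\in\Lrm^1_t\Lrm^1_x$ with $T_0=0$ vanishes.
\end{proposition}

\begin{proof}
Define a function $\theta$ by
\[
\int_0^tb_s\wedge T_s\;\dd s=\theta_t\,\ee_1\wedge\dots\wedge\ee_d\,\Leb^d.
\]
By~\eqref{eq:weak}, the boundary of this $d$-current is $T_t$. Therefore $\theta\in\Wrm^{1,1}((0,1)\times\T^d)$, $|b|\,|\nabla\theta|\in\Lrm^1$, and $\partial_t\theta=-b\cdot\nabla\theta$ almost everywhere. By the chain rule, $g:=\min\{|\theta|,1\}$ has the same three properties. With the truncations $b^L$ from the proof of Lemma~\ref{lemma:approx}, we obtain for a.e.\ $t$ that
\[
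\frac{\dd}{\dd t}\int g_t\;\dd x=-\lim_{L\to\infty}\int b^L_t\cdot\nabla g_t\;\dd x=\int g_t\dive b_t\;\dd x\le\|\dive b_t\|_\infty\int g_t\;\dd x.
\]
Since $g_0=0$, Gr\"onwall's lemma gives $\theta=0$, and hence $T=0$.
\end{proof}

\end{document}
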